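\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\es}{\varnothing}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{pb}{Problem}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\begin{document}

\title[Sublattices of congruence lattices]{Sublattices of congruence lattices\\
in congruence modular varieties}
\author{Claude}
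\date{Autonomous unpublished manuscript}

\begin{abstract}
For a variety $\VV$ of algebras, let $\LL(\VV)$ be the class of lattices that
embed into congruence lattices of members of $\VV$. This class is known to be
first-order axiomatizable when $\VV$ is congruence distributive and when $\VV$
is congruence permutable. We prove that it need not be so when $\VV$ is
congruence modular. There are a congruence modular variety $\VV$ of finite type
and a countable, locally finite lattice that lies outside $\LL(\VV)$, although
all its finite sublattices lie in $\LL(\VV)$. The variety can be chosen either
locally finite or finitely based.

For the same varieties, $\LL(\VV)$ is not closed under ideal lattices, and for
every~$n$ it contains a finite lattice with no representation in $\VV$ by
$n$-permuting congruences.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

By Whitman's Theorem \cite{Whit}, every lattice is isomorphic to a lattice of
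equivalence relations. If the equivalence relations are required to be
congruences of an algebra from a given variety $\VV$, we obtain a class
$\LL(\VV)$ of lattices, called the \emph{congruence prevariety} of $\VV$. It is
closed under sublattices and direct products \cite[Section~1]{KeNa}. Hence it is
first-order axiomatizable exactly when it is closed under ultraproducts, and it
is then a quasivariety.

This happens for groups, by Herrmann and Poguntke \cite{HePo}, and for modules
over a ring, by Makkai and McNulty \cite{MaMc}; see \cite{Herr25} for a recent
account. The general question was studied by Kearnes and Nation \cite{KeNa}.
They prove that $\LL(\VV)$ is axiomatizable if $\VV$ is congruence
distributive, and also if $\VV$ is congruence $n$-permutable for some~$n$. In
the other direction, they prove that $\LL(\VV)$ is not axiomatizable if $\VV$
has a Taylor term but satisfies no nontrivial congruence identity (see also
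\cite[Section~3]{FrLi}). Semilattices are an example. These results do not decide
the usual common generalization of distributivity and permutability, and we know
of no earlier answer to the following question.

\begin{quote}\em
Is the congruence prevariety of every congruence modular variety first-order
axiomatizable?
\end{quote}

We prove that the answer is negative. We construct two congruence modular
varieties $\VV_0\subseteq\WW$ of finite type, with $\VV_0$ locally finite and
$\WW$ finitely based, such that every variety $\VV$ between them has the
following properties.

\begin{itemize}
\item[---] There is a countable, locally finite lattice $L_\infty$ outside
$\LL(\VV)$, every finite sublattice of which embeds into the congruence lattice
of a finite member of~$\VV$. In particular, $\LL(\VV)$ is not first-order
axiomatizable (see Theorem~\ref{T:Main}).

\item[---] The ideal lattice of a member of $\LL(\VV)$ may lie outside
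$\LL(\VV)$ (see Corollary~\ref{C:Ideal}).

\item[---] For every $n\geq2$, some finite member of $\LL(\VV)$ has no
representation by $n$-permuting congruences of an algebra in $\VV$ (see
Corollary~\ref{C:Perm}).
\end{itemize}

A member of $\WW$ is the product of an abelian group, a lattice, and a Boolean
algebra, with six additional operations. So the permutable case and the
distributive case cannot be combined, even when the underlying set splits into a
permutable factor and a distributive factor.

The heads and tails in the proof are patterned on Wehrung's construction of lattices with no
embedding into any algebraic and dually algebraic lattice
\cite[Section~12]{Wehr}, which in turn has its roots in von Neumann's work
\cite{Neum}. There, an infinite sequence is cut, at each index, into a head and a
tail whose meet is zero. A nonzero element is controlled by every tail, and
continuity forces that element to vanish. Our lattice $L_\infty$ contains two
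interlaced sequences of this kind; compare also \cite[Example~11.9]{Wehr}.
However, $L_\infty$ embeds into a direct product of finite lattices, so no
continuity law alone can exclude it. We therefore work inside the
algebra, where continuity takes the following form: each pair in a join
$\alpha\vee\beta$ of congruences is reached after finitely many alternations of
$\alpha$ and $\beta$. The identities of $\WW$ convert this into the statement
that a finite head already does the work of the tails.

The other ingredients are classical. We use frames \cite{Neum} to express
divisibility in lattice terms, as in \cite{HuCz}, and an elementary case of
commutator theory \cite{FrMc}. We also use the gluing of Hall and Dilworth
\cite{HaDi}. Frames and gluing were combined earlier, for other purposes, by
Freese \cite{Free} and Herrmann \cite{Herr84}.

\section{Basic notions}\label{S:Basic}

We write $\Sub G$ for the subgroup lattice of an abelian group $G$, $\Con B$ for
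the congruence lattice of an algebra $B$, and $\Id L$ for the ideal lattice of a
lattice $L$. Lattice homomorphisms are not required to preserve bounds. In a
Boolean algebra, we put $X\setminus Y=X\wedge\neg Y$ and
$X\sd Y=(X\setminus Y)\vee(Y\setminus X)$.

For equivalence relations $\alpha$ and $\beta$, let $\alpha\circ_n\beta$ be the
relational product $\alpha\circ\beta\circ\alpha\circ\cdots$ with $n$ factors.
Thus
\begin{equation}\label{Eq:Cont}
\alpha\vee\beta=\bigcup_{n\geq1}\alpha\circ_n\beta.
\end{equation}
The relations \emph{$n$-permute} if $\alpha\circ_n\beta=\beta\circ_n\alpha$, in
which case $\alpha\vee\beta=\alpha\circ_n\beta$.

It is convenient to work with algebras $B=(B_1,B_2,B_3)$ having three sorts. A
congruence of $B$ is a triple of equivalence relations compatible with the
operations. Meets and joins of congruences are computed in each sort separately,
as meets and joins of equivalence relations.

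The return to a single sort is standard. Let $B^\flat$ be the set
$B_1\times B_2\times B_3$, endowed with the operation $D(a,b,c)=(a_1,b_2,c_3)$
and with an $(n+1)$-ary operation $o^\flat$ for each $n$-ary operation $o$
of~$B$. The operation $o^\flat$ applies $o$ to the coordinates, of the required
sorts, of its last $n$ arguments, and substitutes the result for the
corresponding coordinate of its first argument.

\begin{lem}\label{L:Sorts}
Let $\VV$ be a three-sorted variety of finite type, with a constant term of each
sort. The isomorphic copies of the algebras $B^\flat$, for $B\in\VV$, form a
variety $\VV^\flat$. The congruences of $B^\flat$ are the products of the three
components of the congruences of $B$. If $\VV$ is finitely based
\textup{(}resp., locally finite\textup{)}, then so is $\VV^\flat$.
\end{lem}

\begin{proof}
The identities $D(x,x,x)=x$ and
\[
D\bigl(D(x_1,x_2,x_3),D(y_1,y_2,y_3),D(z_1,z_2,z_3)\bigr)=D(x_1,y_2,z_3)
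\]
say that $D$ comes from a decomposition of the underlying set into three factors.
Equality of the first coordinates of $a$ and $b$ is expressed by
$D(a,c,c)=D(b,c,c)$, and likewise for the other coordinates. So the form of each
$o^\flat$ is described by finitely many identities, and each identity of $\VV$
translates into one identity.

An equivalence relation compatible with $D$ is the product of its three
projections, and such a product is compatible with $o^\flat$ if and only if the
triple of projections is compatible with $o$. Finally, an $n$-generated
subalgebra of $B^\flat$ is contained in $C^\flat$, for a subalgebra $C$ of $B$
with $3n$ generators.
\end{proof}

From now on we do not distinguish between $\VV$ and $\VV^\flat$.

\section{Frames in subgroup lattices}\label{S:Frames}

Throughout the paper, we put
\[
M=(\ZZ/128\ZZ)^3\quad\text{and}\quad
M_i=\{x\in M\mid 2^ix=0\}=2^{7-i}M,\quad\text{for }0\leq i\leq7.
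\]
For an abelian group $H$, the \emph{standard frame} of $H^3$ consists of the
three axes $a_1$, $a_2$, $a_3$ and the diagonal $a_0=\{(h,h,h)\mid h\in H\}$.
The group $H^3$ is the direct sum of any three of these four subgroups. For
$i<j$, the group $M_j/M_i$ is isomorphic to $(\ZZ/2^{j-i}\ZZ)^3$. So the standard
frame gives four elements of the interval $[M_i,M_j]$ of $\Sub M$, which we call
the \emph{frame} of that interval.

\begin{lem}\label{L:Frame}
Let $0\leq i<j\leq7$.
\begin{enumerate}
\item[(i)] Every homomorphism $\psi$ from $[M_i,M_j]$ to a distributive lattice
is constant.

\item[(ii)] Every homomorphism $\psi\colon[M_i,M_j]\to\Sub G$, where $G$ is an
abelian group, satisfies $\psi(M_{j-1})=2\psi(M_j)+\psi(M_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_0$, \dots, $a_3$ be the frame of $[M_i,M_j]$.

(i) Each $a_p$ lies below the join of the other three and meets each of them
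in~$M_i$. By distributivity, $\psi(a_p)=\psi(M_i)$ for all $p$. Hence
$\psi(M_j)=\psi(M_i)$.

(ii) Replacing $G$ by $\psi(M_j)/\psi(M_i)$, we may assume that $\psi$ preserves
the bounds. Then $G=\psi(a_1)\oplus\psi(a_2)\oplus\psi(a_3)$, and $H=\psi(a_0)$
projects bijectively onto each summand. So we may identify $G$ with $H^3$, in such
a way that the $\psi(a_p)$ form the standard frame. Consider the lattice terms
\[
d_p=(a_0\vee a_p)\wedge(a_q\vee a_r)\quad\text{and}\quad
\tau=\bigvee_{p=1}^3\bigl(a_p\wedge(d_1\vee d_2\vee d_3)\bigr),
\]
where $\{p,q,r\}=\{1,2,3\}$. At the standard frame of any $H^3$, the value of
$d_1\vee d_2\vee d_3$ is the set of all $(h_2+h_3,h_1+h_3,h_1+h_2)$, with
$h_1,h_2,h_3\in H$. Its intersection with $a_p$ is $2a_p$, so the value of $\tau$
is $2H^3$. Hence $\tau$ takes the value $M_{j-1}$ at the frame of $[M_i,M_j]$, and
the value $2G$ at the image of that frame.
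\end{proof}

The next lemma is a special case of the fact that a congruence spanned by a
frame is abelian, see \cite{FrMc}. We give a direct proof.

\begin{lem}\label{L:Additive}
Let $S_0$, \dots, $S_3$ be subgroups of an abelian group $G$. Suppose that any two
of them have zero intersection and that any three of them have the same sum~$S$.
Let $\nu\colon G\to G$ be a map with $\nu(0)=0$ that preserves congruence modulo
each $S_p$. Then $\nu$ is additive on $S$.
\end{lem}

\begin{proof}
Write $y\perp y'$ if
\[
\nu(x+y+y')-\nu(x+y)-\nu(x+y')+\nu(x)=0,\quad\text{for all }x\in G.
\]
This relation is symmetric. For fixed $y'$, the elements $y\perp y'$ are the
periods of the map $x\mapsto\nu(x+y')-\nu(x)$, so they form a subgroup. If
$y\in S_p$ and $y'\in S_q$ with $p\neq q$, then the displayed expression belongs
to $S_p\cap S_q$, so $y\perp y'$. It follows that $y\perp y'$ for all $y\in S$ and
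$y'\in S_q$, and then for all $y,y'\in S$. Now take $x=0$.
\end{proof}

\section{Heads and tails}\label{S:Heads}

For an integer $N\geq3$, let $P_N$ be the path with vertices $0$, \dots, $N$ and
edges $e_m=\{m-1,m\}$, for $1\leq m\leq N$. A \emph{subgraph} of $P_N$ is a set
of vertices and edges that contains the endpoints of each of its edges. The
subgraphs form a distributive lattice $D_N$ under union and intersection. We
denote its bounds by $\es$ and~$P$. For $\Gamma\in D_N$, we put
\[
\lambda(\Gamma)=\begin{cases}
0,&\text{if }\Gamma=\es,\\
2,&\text{if }N\in\Gamma,\\
1,&\text{otherwise},
\end{cases}
\qquad
\rho(\Gamma)=\begin{cases}
7,&\text{if }\Gamma=P,\\
5,&\text{if }0\notin\Gamma,\\
6,&\text{otherwise}.
\end{cases}
\]

\begin{defn}\label{D:LN}
Let $L_N$ be the set of all $(K,\Gamma)\in\Sub M\times D_N$ such that
\begin{equation}\label{Eq:LN}
M_{\lambda(\Gamma)}\subseteq K\subseteq M_4\quad\text{or}\quad
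M_3\subseteq K\subseteq M_{\rho(\Gamma)}.
\end{equation}
\end{defn}

Condition \eqref{Eq:LN} is equivalent to the conjunction of the following five
conditions:
\begin{itemize}
\item[(L1)] $K\subseteq M_4$ or $M_3\subseteq K$;
\item[(L2)] $N\notin\Gamma$ or $M_2\subseteq K$;
\item[(L3)] $\Gamma=\es$ or $M_1\subseteq K$;
\item[(L4)] $K\subseteq M_5$ or $0\in\Gamma$;
\item[(L5)] $K\subseteq M_6$ or $\Gamma=P$.
\end{itemize}
Each of them defines the union of an ideal and a filter of $\Sub M\times D_N$, and
such a union is a sublattice. Hence $L_N$ is a sublattice of $\Sub M\times D_N$.

For $k\geq0$, the \emph{head} $h_k\in D_N$ is the subpath on the vertices
$0$, \dots, $\min(k,N)$. For $k\geq1$, the \emph{tail} $t_k\in D_N$ consists of
the edges $e_m$ with $k\leq m\leq N$ and $m\equiv k\pmod2$, together with their
endpoints.

Fix a nonprincipal ultrafilter $\UU$ on $\{3,4,\dots\}$. The heads and the tails
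define elements of the ultraproduct $\prod_{\UU}D_N$, which we still denote by
$h_k$ and $t_k$. The maps $\lambda$ and $\rho$ have finitely many values, so they
pass to the ultraproduct. Since $\Sub M$ is finite, $\prod_{\UU}L_N$ is the lattice
of all $(K,\Gamma)\in\Sub M\times\prod_{\UU}D_N$ that satisfy~\eqref{Eq:LN}.

\begin{defn}\label{D:Linf}
Let $D_\infty$ be the sublattice of $\prod_{\UU}D_N$ generated by the bounds, the
heads, and the tails. Let $L_\infty$ be the sublattice of $\prod_{\UU}L_N$
consisting of the pairs $(K,\Gamma)$ with $\Gamma\in D_\infty$.
\end{defn}

\begin{lem}\label{L:Heads}
The following statements hold in $D_N$, for $3\leq N\leq\infty$.
\begin{enumerate}
\item[(i)] $t_1\vee t_2=P$ and $h_0\leq h_1\leq h_2\leq\cdots$.

\item[(ii)] $h_k\wedge t_{k+2}=\es$, for all $k\geq0$.

\item[(iii)] $h_k\vee t_{k+2}$ lies above $t_1$ if $k$ is odd, and above $t_2$ if
$k$ is even.

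\item[(iv)] $\lambda(h_k)=1$ and $\rho(h_k)=6$, for all $k<N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be finite. The vertices of $h_k$ are at most $k$, and those of $t_{k+2}$
are at least $k+1$; this gives (ii). An edge $e_m$ with $m\equiv k\pmod2$ belongs
to $h_k$ if $m\leq k$, and to $t_{k+2}$ otherwise; this gives (iii). Statements (i)
and (iv) are immediate. The case $N=\infty$ follows, since each instance holds for
all large finite $N$.
\end{proof}

Note the contrast between heads and tails in $L_\infty$. The element $(M_2,\es)$
lies below every element of the form $(K,t_k\vee t_{k+1})$, but it lies below none
of the elements $(M_1,h_k)$.

\begin{lem}\label{L:Local}
The lattice $L_\infty$ is countable and locally finite. Each of its finite
sublattices embeds into $L_N$, for some finite $N$.
\end{lem}

\begin{proof}
It is a sublattice of the product of a finite lattice and a countable
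distributive lattice, whence the first statement. Containing a copy of a given
finite lattice is a first-order property, so the second statement follows from
\L o\'s's Theorem.
\end{proof}

\section{The variety $\WW$}\label{S:Variety}

We consider three-sorted algebras $B=(G,T,F)$, where $G$ is an abelian group, $T$
is a lattice, and $F$ is a Boolean algebra, with six additional operations:
\begin{gather*}
\iota\colon T\to F,\qquad f\colon G\to T,\qquad g\colon G\to F,\\
u\colon G^3\to G,\qquad v\colon G^3\times F\to G,\qquad
w\colon G^3\times F^2\to G.
\end{gather*}
Below, the variables $s$, $s'$ range over $T$, the variables $X$, $Y$ over $F$, and
all other variables over $G$.

\begin{defn}\label{D:W}
Let $\WW$ be the variety of all such algebras that satisfy the following
identities, where $\by$ stands for the triple $(2z,\,z-2x,\,z-4x')$:
\begin{gather}
g(0)=0,\qquad u(0,d,d')=v(0,d,d',X)=v(y,d,d',0)=0,\tag{W1}\\
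u(8z,0,0)=16z,\tag{W2}\\
w\bigl(\by,X,Y\vee(\iota(s)\setminus\iota(s'))\bigr)=
w\bigl(\by,X,Y\vee(\iota(s)\sd\iota(s'))\bigr),\tag{W3}\\
w\bigl(\by,X,\iota(f(0))\setminus g(x)\bigr)=0,\tag{W4}\\
4u(\by)=2v(\by,X)+w\bigl(\by,X,Y\vee(\iota(f(x'))\setminus X)\bigr).\tag{W5}
\end{gather}
\end{defn}

Each sort has a constant term (for $T$, take $f(0)$), so Lemma~\ref{L:Sorts} applies
to $\WW$ and to its subvarieties.

\begin{prop}\label{P:CM}
The variety $\WW$ is finitely based and congruence modular.
\end{prop}

\begin{proof}
It is defined by finitely many identities. For $B\in\WW$, the lattice $\Con B$ embeds
into $\Sub G\times\Con T\times\Id F$. The first factor is modular and the other two
are distributive.
\end{proof}

\begin{defn}\label{D:AN}
For an integer $N\geq3$, let $A_N$ be the algebra whose sorts are the group $M$, the
chain $\{0,\dots,N\}$, and the powerset of that chain. We put $\iota(s)=\{s\}$ and
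\begin{align*}
f(x)&=N,&&\text{if }x\notin M_6,\\
g(x)&=\{0\},&&\text{if }x\notin M_5,\\
u(y,d,d')&=2y,&&\text{if }y,d,d'\in M_4,\\
v(y,d,d',X)&=2u(y,d,d'),&&\text{if }N\in X,\\
w(y,d,d',X,Y)&=4u(y,d,d'),&&\text{if }N\notin X\text{ and }Y\neq\es.
\end{align*}
In all other cases, $g$ takes the value $\es$, and $f$, $u$, $v$, $w$ take the
value $0$. We denote by $\VV_0$ the variety generated by all the algebras $A_N$.
\end{defn}

\begin{prop}\label{P:V0}
The variety $\VV_0$ is locally finite and contained in $\WW$.
\end{prop}

\begin{proof}
We first verify the identities in $A_N$. The identities (W1) are clear, and (W2)
holds because $8M=M_4$. The sets $\iota(s)\setminus\iota(s')$ and
$\iota(s)\sd\iota(s')$ are both nonempty if $s\neq s'$ and both empty otherwise,
which gives (W3).

If $4u(\by)=0$, then $2v(\by,X)$ and $w(\by,X,Y)$ vanish for all $X$ and $Y$, so
(W4) and (W5) hold. Suppose that $4u(\by)\neq0$. Then all entries of $\by$ belong
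to $M_4$ and $4u(\by)=16z$. It follows that
\[
32x=64x'=16z\neq0,
\]
whence $g(x)=\{0\}=\iota(f(0))$ and $f(x')=N$. So the last argument of $w$ in (W4) is
empty, and (W4) holds. If $N\in X$, then the right hand side of (W5) is $4u(\by)+0$.
If $N\notin X$, then the last argument of $w$ in (W5) contains $N$, so the right hand
side is $0+4u(\by)$. Therefore, $A_N\in\WW$.

Now consider a subalgebra of $A_N$ with $n$ generators. Its first sort is contained
in $M$. Its second sort consists of generators and possibly $0$ and $N$, so it has at
most $n+2$ elements. Its third sort is contained in a Boolean algebra with $2n+2$
generators. So the size of this subalgebra is bounded independently of $N$. As the
type is finite, there are only finitely many such subalgebras up to isomorphism.
Hence the finitely generated free algebras of $\VV_0$ are finite.
\end{proof}

\begin{prop}\label{P:Emb}
The lattice $L_N$ embeds into $\Con A_N$, for every integer $N\geq3$.
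\end{prop}

\begin{proof}
With $(K,\Gamma)\in L_N$ we associate the following equivalence relations on the three
sorts:
\begin{align*}
x\equiv x'&\iff x-x'\in K,\\
s\equiv s'&\iff\text{all edges between $s$ and $s'$ belong to }\Gamma,\\
X\equiv X'&\iff\text{all elements of $X\sd X'$ are vertices of }\Gamma.
\end{align*}
This assignment is one-to-one, and it preserves meets and joins. The three relations
respect the group, lattice, and Boolean operations. We check the other six operations.

If $s\equiv s'$ and $s\neq s'$, then $s$ and $s'$ are vertices of $\Gamma$, so
$\iota(s)\equiv\iota(s')$. By (L5), either $f$ is constant on the cosets of $K$ or
$0\equiv N$. By (L4), either $g$ is constant on the cosets of $K$ or $\es\equiv\{0\}$.

If $K\subseteq M_4$, then the condition ``$y,d,d'\in M_4$'' is invariant under
$\equiv$, so $u$ preserves $\equiv$. Otherwise, by (L1), $K$ contains $M_3$, which
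contains all values of $u$.

If $N\notin\Gamma$, then the condition ``$N\in X$'' is invariant under $\equiv$, so
$v$ preserves $\equiv$ because $u$ does. Otherwise, by (L2), $K$ contains $M_2$, which
contains all values of~$v$.

If $\Gamma=\es$, then $\equiv$ is equality on the third sort, so $w$ preserves $\equiv$
because $u$ does. Otherwise, by (L3), $K$ contains $M_1$, which contains all values
of $w$.
\end{proof}

\section{Non-embeddability into congruence lattices}\label{S:NonEmb}

All our negative results follow from the next lemma. By \eqref{Eq:Cont}, its
assumption on $\alpha$ and $\beta$ is always satisfied if $N=\infty$.

\begin{lem}\label{L:Collapse}
Let $3\leq N\leq\infty$, let $B=(G,T,F)$ belong to $\WW$, and let
$\varphi\colon L_N\to\Con B$ be a lattice homomorphism. Put $\alpha=\varphi(M_3,t_1)$ and
$\beta=\varphi(M_3,t_2)$. Suppose that every pair of elements of $T$ in $\alpha\vee\beta$
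belongs to $\alpha\circ_\ell\beta$, for some integer $\ell<N$. Then
$\varphi(M_1,\es)=\varphi(M_0,\es)$.
\end{lem}

\begin{proof}
After factoring out $\varphi(M_0,\es)$, we may assume that this congruence is zero. The
congruence $\varphi(K,\Gamma)$ is given by a subgroup $G(K,\Gamma)$ of $G$, a congruence
$\theta(K,\Gamma)$ of $T$, and an ideal $I(K,\Gamma)$ of $F$. Each of these three
components is a lattice homomorphism defined on $L_N$.

For fixed $\Gamma$, the subgroups $K$ that satisfy \eqref{Eq:LN} form the union of the
overlapping intervals $[M_{\lambda(\Gamma)},M_4]$ and $[M_3,M_{\rho(\Gamma)}]$. Since
$\Con T$ and $\Id F$ are distributive, Lemma~\ref{L:Frame}(i) shows that $\theta(K,\Gamma)$
and $I(K,\Gamma)$ do not depend on $K$. We denote them by $\theta_\Gamma$ and $I_\Gamma$.
Taking $K=M_3$, we see that $\Gamma\mapsto\theta_\Gamma$ and $\Gamma\mapsto I_\Gamma$ are
lattice homomorphisms. Taking $K=M_0$, we see that $\theta_\es$ and $I_\es$ are zero. We put
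\begin{gather*}
G_i=G(M_i,\es),\quad\text{for }0\leq i\leq5,\\
G_6=G(M_6,h_0),\qquad G_7=G(M_7,P),\qquad J=G(M_2,P).
\end{gather*}
So $0=G_0\subseteq G_1\subseteq\cdots\subseteq G_7$, and it remains to prove that $G_1=0$.

\begin{claim}\label{Cl:Div}
The equality $G_{i-1}=2G_i$ holds for $1\leq i\leq5$. Furthermore, $G_5$ is contained in
both $2G_6+J$ and $4G_7+J$.
\end{claim}

\begin{cproof}
We apply Lemma~\ref{L:Frame}(ii) to the maps $K\mapsto G(K,\Gamma)$. For $\Gamma=\es$, the
intervals $[M_0,M_i]$ give $G_{i-1}=2G_i$ for $1\leq i\leq4$. The interval $[M_3,M_5]$ gives
$G_4=2G_5+G_3=2G_5+2G_4=2G_5$.

Since $(M_3,P)=(M_3,\es)\vee(M_2,P)$, we get $G(M_3,P)=4G_5+J$. For $\Gamma=h_0$, the interval
$[M_3,M_6]$ now gives
\[
G_5\subseteq G(M_5,h_0)=2G_6+G(M_3,h_0)\subseteq2G_6+4G_5+J=2G_6+J.
\]
For $\Gamma=P$, the intervals $[M_3,M_6]$ and $[M_3,M_7]$ give
\[
G_5\subseteq G(M_5,P)=2G(M_6,P)+G(M_3,P)=4G_7+G(M_3,P)=4G_7+J.\qedhere
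\]
\end{cproof}

In particular, $G_1=16G_5$, while $2G_1=4G_2=0$. We fix $z\in G_5$, and we must prove that
$16z=0$. By Claim~\ref{Cl:Div}, there are $x\in G_6$ and $x'\in G_7$ such that
\[
\by=(2z,\,z-2x,\,z-4x')\in G_4\times J\times J.
\]

\begin{claim}\label{Cl:u}
The equality $4u(\by)=16z$ holds.
\end{claim}

\begin{cproof}
Put $\nu(y)=u(y,0,0)$, and let $a_0$, \dots, $a_3$ be the frame of $[M_0,M_4]$. By
Lemma~\ref{L:Additive}, applied to the subgroups $G(a_p,\es)$, the map $\nu$ is additive
on~$G_4$. Hence, by (W2),
\[
4\nu(2z)=\nu(8z)=16z.
\]
The difference $u(\by)-\nu(2z)$ belongs to $J$, because the last two entries of $\by$ do. It
also belongs to $G_4$, by (W1) and because $2z\in G_4$. Since
$(M_2,P)\wedge(M_4,\es)=(M_2,\es)$, it belongs to $G_2$. As $4G_2=0$, we obtain
$4u(\by)=4\nu(2z)$.
\end{cproof}

Call an element $Y\in F$ \emph{negligible} if $w(\by,Z,Y)=0$ for all $Z\in F$. For $k\geq0$,
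let $T_k$ be the set of all $s\in T$ such that
\[
\iota(s)\leq X\vee Y,\quad\text{for some }X\in I_{h_k}\text{ and some negligible }Y.
\]
The sets $T_k$ increase with $k$. Since $x\in G(M_6,h_0)$ and $g(0)=0$, the element $g(x)$
belongs to $I_{h_0}$. By (W4), the element $\iota(f(0))\setminus g(x)$ is negligible. Therefore,
$f(0)\in T_0$.

\begin{claim}\label{Cl:Step}
The set $T_k$ is a union of classes of $\theta_{h_k}\vee\theta_{t_{k+2}}$, for every $k\geq0$.
\end{claim}

\begin{cproof}
Let $s\in T_k$, with $X$ and $Y$ as above, and let $s'$ be congruent to $s$ modulo either
$\theta_{h_k}$ or $\theta_{t_{k+2}}$. It suffices to prove that $s'\in T_k$. Put
$E=\iota(s)\sd\iota(s')$, so that $\iota(s')\leq X\vee Y\vee E$.

If $(s,s')\in\theta_{h_k}$, then $E\in I_{h_k}$. So the elements $X\vee E$ and $Y$ show that
$s'\in T_k$.

If $(s,s')\in\theta_{t_{k+2}}$, then $E\in I_{t_{k+2}}$. By Lemma~\ref{L:Heads}(ii), $X\wedge E$
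belongs to $I_\es$, that is, $X\wedge E=0$. Hence
\[
\iota(s)\setminus\iota(s')=\iota(s)\wedge E\leq(X\vee Y)\wedge E\leq Y.
\]
Now (W3) reads $w(\by,Z,Y)=w(\by,Z,Y\vee E)$, for all $Z\in F$. So $Y\vee E$ is negligible, and
the elements $X$ and $Y\vee E$ show that $s'\in T_k$.
\end{cproof}

Since $x'\in G(M_7,P)$, the pair $(f(0),f(x'))$ belongs to
$\theta_P=\theta_{t_1}\vee\theta_{t_2}$. By assumption, there are an integer $\ell<N$ and elements
$f(0)=s_0$, $s_1$, \dots, $s_\ell=f(x')$ of $T$ such that $(s_{k-1},s_k)$ belongs to
$\theta_{t_1}$ for odd $k$ and to $\theta_{t_2}$ for even $k$. By Lemma~\ref{L:Heads}(iii), the
pair $(s_{k-1},s_k)$ belongs to $\theta_{h_k}\vee\theta_{t_{k+2}}$ in both cases. By
Claim~\ref{Cl:Step} and induction, $s_k\in T_k$ for all $k\leq\ell$.

Hence there are $X\in I_{h_\ell}$ and a negligible $Y$ such that $\iota(f(x'))\setminus X\leq Y$.
From Claim~\ref{Cl:u} and (W5) we obtain
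\[
16z=2v(\by,X)+w(\by,X,Y)=2v(\by,X).
\]
Since $\ell<N$, the pair $(M_1,h_\ell)$ belongs to $L_N$, by Lemma~\ref{L:Heads}(iv). As
$X\in I(M_1,h_\ell)$, it follows from (W1) that $v(\by,X)\in G(M_1,h_\ell)$. As $2z\in G_4$, it
also follows from (W1) that $v(\by,X)\in G_4$. But $(M_1,h_\ell)\wedge(M_4,\es)=(M_1,\es)$, so
$v(\by,X)\in G_1$. Therefore, $16z\in2G_1=0$.
\end{proof}

\emph{Until the end of this section, $\VV$ is any variety with
$\VV_0\subseteq\VV\subseteq\WW$.} By Propositions~\ref{P:CM} and~\ref{P:V0}, $\VV$ is congruence
modular, the choice $\VV=\VV_0$ is locally finite, and the choice $\VV=\WW$ is finitely based.

\begin{thm}\label{T:Main}
The countable, locally finite lattice $L_\infty$ does not belong to $\LL(\VV)$, although each of
its finite sublattices embeds into the congruence lattice of a finite member of $\VV$. The class
$\LL(\VV)$ is closed neither under ultraproducts nor under directed unions. In particular, it is
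not first-order axiomatizable.
\end{thm}

\begin{proof}
By Lemma~\ref{L:Collapse} and \eqref{Eq:Cont}, no homomorphism from $L_\infty$ to $\Con B$, with
$B\in\VV$, is one-to-one. By Lemma~\ref{L:Local} and Proposition~\ref{P:Emb}, each finite
sublattice of $L_\infty$ embeds into some $\Con A_N$, and $L_\infty$ is the directed union of these
sublattices. Finally, $L_N$ belongs to $\LL(\VV)$ for all finite $N$, while $\prod_{\UU}L_N$
contains $L_\infty$ and so does not belong to $\LL(\VV)$.
\end{proof}

The classes of lattices characterized by infinitary identities in \cite{Wehr} behave differently:
embeddability into a complete, lower continuous, join-semidistributive lattice can be tested on
finitely generated sublattices \cite[Corollary~11.8]{Wehr}. Theorem~\ref{T:Main} rules out such a
test for $\LL(\VV)$.

\begin{cor}\label{C:Ideal}
There is a lattice $L\in\LL(\VV)$ such that $\Id L\notin\LL(\VV)$.
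\end{cor}

\begin{proof}
Let $L$ be the direct product of the $L_N$, for finite $N$. It belongs to $\LL(\VV)$, since that
class is closed under products. Let $\pi\colon L\to\prod_{\UU}L_N$ be the canonical map, and put
$\varepsilon(p)=\{c\in L\mid\pi(c)\leq p\}$. Then $\varepsilon$ is a one-to-one, meet-preserving
map from $\prod_{\UU}L_N$ to $\Id L$.

Let $a,b,c\in L$ with $\pi(c)\leq\pi(a)\vee\pi(b)$. Define $a'$ by replacing $a_N$ by the unit of
$L_N$ at each index $N$ where $c_N\nleq a_N\vee b_N$. Then $\pi(a')=\pi(a)$ and $c\leq a'\vee b$.
Hence $\varepsilon$ also preserves joins. So $\Id L$ contains a copy of $L_\infty$, and
Theorem~\ref{T:Main} applies.
\end{proof}

The finite case of Lemma~\ref{L:Collapse} shows that the isomorphism type of a finite modular
lattice of congruences can force a failure of permutability in $\VV$.

\begin{cor}\label{C:Perm}
Let $n\geq2$. The finite lattice $L_{n+1}$ belongs to $\LL(\VV)$. For every $B\in\VV$, each copy of
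$L_{n+1}$ in $\Con B$ contains two congruences that do not $n$-permute.
\end{cor}

\begin{proof}
The first statement is Proposition~\ref{P:Emb}. Let $\varphi\colon L_{n+1}\to\Con B$ be an
embedding. If $\varphi(M_3,t_1)$ and $\varphi(M_3,t_2)$ were $n$-permuting, then
Lemma~\ref{L:Collapse} would apply with $\ell=n$, and $\varphi$ would not be one-to-one.
\end{proof}

\section{Open problems}\label{S:Pbs}

Our construction uses infinitely many algebras $A_N$, and the operation $w$ tests whether a set of
unbounded size is empty. We do not know whether a single finite algebra can produce the same effect.

\begin{pb}
Is $\LL(\VV)$ first-order axiomatizable for every finitely generated congruence modular variety
$\VV$?
\end{pb}

The proof of Lemma~\ref{L:Collapse} follows an element through the lattice by repeated division
by $2$. It therefore relies on frames whose characteristic is a proper prime power.

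\begin{pb}
Let $\VV$ be a variety whose congruence lattices satisfy all identities of the subspace lattices of
vector spaces over some fixed field. Is $\LL(\VV)$ first-order axiomatizable?
\end{pb}

\end{document}
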